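\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\DDual}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
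\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LQ}{\mathcal{L}_{\mathrm{quot}}}
\newcommand{\LS}{\mathcal{L}_{\mathrm{sub}}}
\newcommand{\RQ}{R_{\mathrm{quot}}}
\newcommand{\RS}{R_{\mathrm{sub}}}
\newcommand{\slides}{\rightsquigarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
\renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\add}{\mathsf{add}}
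\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\Cogen}{\mathsf{Cogen}}

\title[A proof of the equidistribution conjecture]
{A proof of the equidistribution conjecture for\\
quotient-closed and submodule-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Enomoto's quotient--submodule equidistribution conjecture in full.
The proof is bijective and does not need finite representation type: for every
artin algebra and every $n$, we construct a bijection from the quotient-closed
subcategories with $n$ indecomposable modules to the submodule-closed
subcategories with $n$ indecomposable modules. The bijection is obtained by
iterating one operation built from the Auslander--Reiten translation, and we
give a sharp bound for the number of iterations. Corresponding subcategories
have the same annihilator, and their additive generators have derived
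equivalent endomorphism algebras.
\end{abstract}

\maketitle
\begingroup
\footnotesize
\setcounter{tocdepth}{2}
\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}

The usual duality turns submodule-closed subcategories over an algebra into
quotient-closed subcategories over the opposite algebra. It gives no comparison
between the two kinds of subcategories over one and the same algebra. Enomoto
\cite{Eno} nevertheless observed that, in finite representation type, they
appear to be equinumerous in every size. In this paper we explain this
observation by an explicit bijection, which exists for all artin algebras.

Let $A$ be an artin algebra. For a subcategory $\KK$ of $\mod A$, let
$\ind\KK$ be the set of isomorphism classes of its indecomposable objects.

\begin{definition}\label{def:counting-data}
The \emph{size} of $\KK$ is $|\KK|:=|\ind\KK|$, and $\KK$ is \emph{finite} if
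its size is finite. For $n\geq0$, we denote by $\LQ^n(A)$ the set of
subcategories of size $n$ which are closed under factor modules, and by
$\LS^n(A)$ the set of those which are closed under submodules. When $A$ is
representation-finite, put
\[
 \RQ(A;q):=\sum_{n\geq0}|\LQ^n(A)|q^n,\qquad
 \RS(A;q):=\sum_{n\geq0}|\LS^n(A)|q^n.
\]
\end{definition}

\begin{conjecture}[{\cite[Conjecture~1.2]{Eno}}]\label{conj:equidistribution}
The equality $\RQ(A;q)=\RS(A;q)$ holds for every representation-finite
finite-dimensional algebra $A$ over a field.
\end{conjecture}

For Dynkin quivers, the conjecture follows from the work of
Oppermann--Reiten--Thomas \cite{ORT}, who parametrize the quotient-closed
subcategories by the Weyl group. Over an algebraically closed field, Enomoto
\cite{Eno} proved it for Nakayama algebras, for algebras with radical square
zero, and for representation-directed algebras. He also proved that the first
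five and the last five coefficients of the two polynomials always agree, which
settles the algebras with at most nine indecomposable modules. To our
knowledge, these are the strongest earlier results. Our first theorem removes
all of these restrictions, including the one on the field.

\begin{theoremi}[{= Corollary~\ref{cor:equidistribution}}]\label{thm:A}
One has $\RQ(A;q)=\RS(A;q)$ for every representation-finite artin algebra $A$.
In particular, Conjecture~\ref{conj:equidistribution} is true.
\end{theoremi}

Theorem~\ref{thm:A} is a consequence of a statement with no hypothesis on the
representation type. For a finite subcategory $\KK=\add M$, define two further
finite subcategories by
\[
 \KK^+:=\add\tr_\KK(\DDual A\oplus\tau M),\qquad
 \KK^-:=\add\frac{A\oplus\tau^{-1}M}{\rej_\KK(A\oplus\tau^{-1}M)}.
\]
Here $\tr_\KK(Y)$ is the sum of the images of all maps from objects of $\KK$
to $Y$, and $\rej_\KK(Y)$ is the intersection of the kernels of all maps from
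$Y$ to objects of $\KK$. Write $\KK^{+m}$ and $\KK^{-m}$ for the $m$-fold
iterates. The main result is the following.

\begin{theoremi}[{= Theorem~\ref{thm:bijection}}]\label{thm:B}
For every artin algebra $A$ and every $n\geq0$, the assignments
$\CC\mapsto\CC^{-n}$ and $\cS\mapsto\cS^{+n}$ are mutually inverse bijections
between $\LQ^n(A)$ and $\LS^n(A)$.
\end{theoremi}

The bijection preserves considerably more than the size.

\begin{theoremi}[{= Theorem~\ref{thm:main}}]\label{thm:C}
Let $\CC=\add M$ be a quotient-closed subcategory of size $n\geq1$, and let
$\cS=\add N$ be the corresponding submodule-closed subcategory. Let $r$ be the
number of simple modules over $A/\ann\CC$.
\begin{enumerate}
\item One has $\CC^{-m}=\cS$ and $\cS^{+m}=\CC$ for every $m\geq n-r+1$.
\item One has $\ann\CC=\ann\cS$.
\item The algebras $\End_A(M)$ and $\End_A(N)$ are derived equivalent.
\end{enumerate}
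\end{theoremi}

The bound in (1) is attained (Example~\ref{ex:sharp}). Two examples of Enomoto
show that Theorem~\ref{thm:B} cannot be strengthened in the obvious ways. The
lattices of quotient-closed and submodule-closed subcategories need not be
isomorphic \cite[Example~3.3]{Eno}. In infinite representation type, the
numbers of subcategories omitting exactly two indecomposable modules can differ
\cite[Example~3.11]{Eno}.

We now outline the proof. We introduce a self-dual relation $\KK\slides\MM$
between finite subcategories, called a \emph{slide}. Its main property is
\[
 \KK\slides\MM\quad\Longrightarrow\quad\MM\slides\KK^+
 \ \text{ and }\ \MM^-\slides\KK
\]
(Proposition~\ref{prop:triangle}). It follows that, for a finite
quotient-closed subcategory $\CC$, each $\CC^{-i}$ returns to $\CC$ under
iteration of $\KK\mapsto\KK^+$. A linear independence argument shows that the
return takes at most $n-r+1$ steps, whatever $i$ is
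(Proposition~\ref{prop:bound}). This forces the sequence $(\CC^{-i})_i$ to
become constant, and tilting theory shows that its final value is
submodule-closed.

Several ingredients come from earlier work. The motivation is the description
in \cite{ORT} and \cite[Section~7]{Eno} of the two kinds of subcategories by
leftmost and rightmost reduced subwords. Slides are meant to replace the moves
between such subwords when no Coxeter group is available, although no result of
those papers is used in the proofs. The definition of $\KK^+$ combines the
relative injective modules of Auslander--Solberg \cite{ASo} with the use of
traces in \cite{ASm}. The displayed implication is modeled on Takahashi's proof
of the Church--Rosser theorem \cite{Tak}. Derived equivalences arising from
two-sided approximation sequences were studied by Hu--Xi \cite{HX}. Finally,
Ringel's bijection for torsionless modules \cite{Rin}, which \cite{Eno} uses
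for small sizes, is a precursor of Theorem~\ref{thm:B}
(Remark~\ref{rem:torsionless}).

\begin{org}
Section~\ref{sec:preliminaries} collects facts on lengths of Hom spaces and on
relative extension groups. Section~\ref{sec:slides} studies the operations
$\KK\mapsto\KK^\pm$ and slides. Section~\ref{sec:basin} analyzes the
subcategories which are carried to a fixed quotient-closed subcategory.
Section~\ref{sec:bijection} proves the three theorems and gives examples.
\end{org}

\begin{conv}
Throughout, $A$ is an artin algebra over a commutative artinian ring $R$, and
$\mod A$ is the category of finitely generated right $A$-modules. We write
$\DDual$ for the standard duality, $\nu$ for the Nakayama functor, and $\tau$
for the Auslander--Reiten translation. Length over $R$ is denoted by $\ell$,
and $[X,Y]:=\ell(\Hom_A(X,Y))$. By a subcategory we mean a full subcategory
closed under isomorphisms, finite direct sums and direct summands. The
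subcategories $\Gen\KK$ and $\Cogen\KK$ consist of the factor modules and the
submodules of objects of $\KK$, respectively, and $\ann\KK$ is the intersection
of the annihilators of these objects. Linear independence of functions is
always over $\mathbb Q$.
\end{conv}

\section{Lengths of Hom spaces and relative extension groups}
\label{sec:preliminaries}

In this section we fix notation and recall two known lemmas. We include their
short proofs, since we need them in a specific form.

\subsection{Lengths of Hom spaces}

For a subcategory $\KK$ and a module $Y$, the trace $\tr_\KK(Y)$ lies in
$\Gen\KK$ and satisfies
\begin{equation}\label{eq:trace}
 \Hom_A(W,\tr_\KK(Y))=\Hom_A(W,Y)\qquad(W\in\Gen\KK).
\end{equation}

\begin{lemma}[{\cite{AR}}]\label{lem:ar-formula}
Let $P_1\to P_0\to X\to0$ be a minimal projective presentation. Then
\[
 [X,Y]=[Y,\tau X]-[Y,\nu P_1]+[Y,\nu P_0]\qquad(Y\in\mod A).
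\]
\end{lemma}

\begin{proof}
Apply $\Hom_A(Y,-)$ to $0\to\tau X\to\nu P_1\to\nu P_0$, and use the natural
isomorphism $\Hom_A(Y,\nu P)\cong\DDual\Hom_A(P,Y)$ for projective $P$. We
obtain an exact sequence
\[
 0\to\Hom_A(Y,\tau X)\to\Hom_A(Y,\nu P_1)\to\Hom_A(Y,\nu P_0)
 \to\DDual\Hom_A(X,Y)\to0,
\]
and the formula follows by taking lengths.
\end{proof}

The next lemma is a form of a theorem of Auslander \cite{Aus}. The argument is
due to Bongartz \cite{Bon89}.

\begin{lemma}\label{lem:independence}
Let $\QQ$ be a quotient-closed subcategory, not necessarily finite.
\begin{enumerate}
\item The functions $[X,-]$ with $X\in\ind\QQ$ are linearly independent on
$\QQ$.
\item The functions $[-,X]$ with $X\in\ind\QQ$ are linearly independent on
$\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
A nontrivial relation yields $M,N\in\QQ$ with no common indecomposable summand
such that $N\ne0$ and $[M,-]=[N,-]$ on $\QQ$. By \eqref{eq:trace}, this
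equality holds on all of $\mod A$. Let $f\colon M'\to N$ be a right
$\add M$-approximation, with kernel $Z$. The image of $\Hom_A(N,f)$ has length
\[
 [N,M']-[N,Z]=[M,M']-[M,Z]=[M,N]=[N,N].
\]
Hence $f$ is a split epimorphism. Thus $N\in\add M$, a contradiction.

(2)
Choose $M$ and $N$ as before, now with $[-,M]=[-,N]$ on $\QQ$. Let
$g\colon N\to M'$ be a left $\add M$-approximation. Its cokernel $Z$ lies in
$\QQ$, so the image of $\Hom_A(g,N)$ has length
\[
 [M',N]-[Z,N]=[M',M]-[Z,M]=[N,M]=[N,N].
\]
Hence $g$ is a split monomorphism, which is again a contradiction.
\end{proof}

\subsection{Relative extension groups}

We identify a short exact sequence $\delta\colon0\to X\to Y\to Z\to0$ with its
class in $\Ext^1_A(Z,X)$. Its pullback along $f\colon Z'\to Z$ is written
$\delta f$, and its pushout along $g\colon X\to X'$ is written $g\delta$.

\begin{definition}[{\cite{ASo}}]\label{def:relative-ext}
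For a subcategory $\KK$, put
\begin{align*}
 \EE_\KK(Z,X)&=\{\,\delta\in\Ext^1_A(Z,X)\mid
   \delta f=0\text{ for all }f\colon K\to Z\text{ with }K\in\KK\,\},\\
 \EE^\KK(Z,X)&=\{\,\delta\in\Ext^1_A(Z,X)\mid
   g\delta=0\text{ for all }g\colon X\to K\text{ with }K\in\KK\,\}.
\end{align*}
\end{definition}

Thus $\EE_\KK$ consists of the sequences which remain exact under
$\Hom_A(K,-)$ for all $K\in\KK$, and $\EE^\KK$ of those which remain exact
under $\Hom_A(-,K)$. Both classes are stable under pullbacks and pushouts, and
\begin{equation}\label{eq:relative-vanishing}
 \EE_\KK(K,-)=0,\qquad\EE^\KK(-,K)=0\qquad(K\in\KK).
\end{equation}
If $\KK$ is finite and $X\in\Cogen\KK$, then a left $\KK$-approximation of $X$
exists and is injective. It gives a sequence $0\to X\to K\to V\to0$ in
$\EE^\KK(V,X)$ with $K\in\KK$, which we call a \emph{left $\KK$-approximation
sequence} of $X$.

\section{Shifts and slides of finite subcategories}\label{sec:slides}

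In this section we study the operations $\KK\mapsto\KK^\pm$ and prove the
triangle property of slides. The letters $\KK$ and $\MM$ denote finite
subcategories of $\mod A$.

\subsection{The forward and backward shifts}

\begin{construction}\label{con:shifts}
For $\KK=\add M$, the \emph{forward shift} and the \emph{backward shift} of
$\KK$ are
\[
 \KK^+=\add\tr_\KK(\DDual A\oplus\tau M),\qquad
 \KK^-=\add\frac{A\oplus\tau^{-1}M}{\rej_\KK(A\oplus\tau^{-1}M)}.
\]
They do not depend on the choice of $M$, because traces, rejects and
$\tau^{\pm1}$ commute with finite direct sums.
\end{construction}

One has $\DDual(\KK^+)=(\DDual\KK)^-$ in $\mod A^{\op}$. Hence every statement
about one shift has a dual statement about the other. Since
$\rej_\KK(A)=\ann\KK$, we also have
\begin{equation}\label{eq:contains-injectives}
 A/\ann\KK\in\KK^-,\qquad\DDual(A/\ann\KK)\in\KK^+.
\end{equation}

\begin{proposition}\label{prop:relative-comparison}
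The following statements hold.
\begin{enumerate}
\item One has $\KK^+\subseteq\Gen\KK\subseteq\Cogen\KK^+$.
\item One has $\EE_\KK(Z,X)=\EE^{\KK^+}(Z,X)$ for all $X,Z\in\Gen\KK$.
\item One has $\EE^\KK(Z,X)=\EE_{\KK^-}(Z,X)$ for all $X,Z\in\Cogen\KK$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\QQ=\Gen\KK$, write $\KK=\add M$, and let
$N=\tr_\KK(\DDual A\oplus\tau M)$.

(1)
The first inclusion is clear. By \eqref{eq:trace}, an embedding of $X\in\QQ$
in $(\DDual A)^s$ has its image in $\tr_\KK(\DDual A)^s\in\KK^+$.

(2)
Let $\delta\colon0\to X\to Y\to Z\to0$ be exact with $X,Z\in\QQ$. For a module
$W$, put
\[
 [W,\delta]=[W,X]-[W,Y]+[W,Z],\qquad[\delta,W]=[X,W]-[Y,W]+[Z,W].
\]
By left exactness, $\delta$ belongs to $\EE_\KK$ if and only if
$[M,\delta]=0$, and to $\EE^{\KK^+}$ if and only if $[\delta,N]=0$.

Suppose first that $Y\in\QQ$. Since $[\delta,I]=0$ for every injective module
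$I$, Lemma~\ref{lem:ar-formula} and \eqref{eq:trace} give
\[
 [M,\delta]=[\delta,\tau M]=[\delta,\DDual A\oplus\tau M]=[\delta,N].
\]
So the two conditions are equivalent when all three terms lie in $\QQ$.

Now let $\delta\in\EE_\KK(Z,X)$. A surjection $K\to Z$ with $K\in\KK$ lifts to
$Y$, so $Y$ is a factor module of $X\oplus K$. Hence $Y\in\QQ$, and
$\delta\in\EE^{\KK^+}(Z,X)$.

Conversely, let $\delta\in\EE^{\KK^+}(Z,X)$. By (1), there is a left
$\KK^+$-approximation sequence $\eta\colon0\to X\to J\to V\to0$. Its three
terms lie in $\QQ$, so $\eta\in\EE_\KK(V,X)$. The map $X\to J$ extends to $Y$,
and therefore $\delta$ is a pullback of $\eta$. Thus $\delta\in\EE_\KK(Z,X)$.

(3)
This is dual to (2).
\end{proof}

We next compare the sizes of $\KK$ and its shifts.

\begin{proposition}\label{prop:size}
The following statements hold.
\begin{enumerate}
\item On $\Gen\KK$, the function $\ell$ and the functions $[X,-]$ with
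$X\in\KK$ are linear combinations of the functions $[-,J]$ with
$J\in\ind\KK^+$.
\item One has $|\KK|\leq|\KK^+|$ and $|\KK|\leq|\KK^-|$.
\item If $\Gen\KK=\Gen\MM$, $\KK^+=\MM^+$ and $|\KK|=|\MM|=|\KK^+|$, then
$\KK=\MM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)
Let $Y\in\Gen\KK$ and $X\in\KK$. With the notation of
Lemma~\ref{lem:ar-formula}, equation \eqref{eq:trace} gives
\[
 \ell(Y)=[Y,\tr_\KK(\DDual A)],\qquad
 [X,Y]=[Y,\tr_\KK(\tau X)]-[Y,\tr_\KK(\nu P_1)]+[Y,\tr_\KK(\nu P_0)].
\]
All four traces belong to $\KK^+$.

(2)
By (1) and Lemma~\ref{lem:independence}(1), the functions $[X,-]$ with
$X\in\ind\KK$ are linearly independent elements of a space spanned by $|\KK^+|$
functions. This proves the first inequality, and the second is dual.

(3)
The argument for (2) applies to the functions $[X,-]$ with
$X\in\ind\KK\cup\ind\MM$. Hence this union has at most $|\KK^+|$ elements,
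which forces $\KK=\MM$.
\end{proof}

\subsection{Slides and the triangle property}

\begin{definition}\label{def:slide}
We write $\KK\slides\MM$, and call this a \emph{slide}, if the following two
conditions hold.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item $\MM\subseteq\Gen\KK$ and $\EE_\KK(\MM,\MM)=0$.
\item $\KK\subseteq\Cogen\MM$ and $\EE^\MM(\KK,\KK)=0$.
\end{enumerate}
A \emph{path of length $m\geq0$} from $\KK$ to $\MM$ is a sequence of slides
$\KK=\KK_0\slides\cdots\slides\KK_m=\MM$.
\end{definition}

The definition is self-dual: $\KK\slides\MM$ if and only if
$\DDual\MM\slides\DDual\KK$. The inclusions in (S1) and (S2) show that a path
from $\KK$ to $\MM$ implies
\begin{equation}\label{eq:path-invariants}
 \Gen\MM\subseteq\Gen\KK,\qquad\ann\KK=\ann\MM.
\end{equation}

The shifts are the longest possible slides, in the following sense.

\begin{proposition}[Triangle property]\label{prop:triangle}
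The following statements hold.
\begin{enumerate}
\item One has $\KK\slides\KK^+$ and $\KK^-\slides\KK$.
\item If $\KK\slides\MM$, then $\MM\slides\KK^+$ and $\MM^-\slides\KK$.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality, it suffices to treat the forward shift. Put $\JJ=\KK^+$ and
$\QQ=\Gen\KK$.

(1)
The required inclusions follow from
Proposition~\ref{prop:relative-comparison}(1). Part (2) of that proposition and
\eqref{eq:relative-vanishing} give
\[
 \EE_\KK(\JJ,\JJ)=\EE^\JJ(\JJ,\JJ)=0,\qquad
 \EE^\JJ(\KK,\KK)=\EE_\KK(\KK,\KK)=0.
\]

(2)
We have $\MM\subseteq\QQ\subseteq\Cogen\JJ$, and
Proposition~\ref{prop:relative-comparison}(2) gives
$\EE^\JJ(\MM,\MM)=\EE_\KK(\MM,\MM)=0$. This is (S2) for the pair $(\MM,\JJ)$.
For (S1), we use the following claim.

\medskip
\noindent\textbf{Claim.}\ \emph{Every map $f\colon K\to J$ with $K\in\KK$ and
$J\in\JJ$ factors through an object of $\MM$.}

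\medskip
Since $K\in\Cogen\MM$, there is a left $\MM$-approximation sequence
$\eta\colon0\to K\to M'\to V\to0$. For every $h\colon K'\to V$ with
$K'\in\KK$, we have $\eta h\in\EE^\MM(K',K)=0$. Hence $\eta\in\EE_\KK(V,K)$.
Both $K$ and $V$ lie in $\QQ$, so $\eta\in\EE^\JJ(V,K)$ by
Proposition~\ref{prop:relative-comparison}(2). Therefore $f$ extends to $M'$,
which proves the claim.

Applying the claim to a surjection $K\to J$ gives $\JJ\subseteq\Gen\MM$. The
claim also shows that $\EE_\MM(J,-)\subseteq\EE_\KK(J,-)$ for $J\in\JJ$. Thus
$\EE_\MM(\JJ,\JJ)\subseteq\EE_\KK(\JJ,\JJ)=0$ by (1), and (S1) holds for
$(\MM,\JJ)$.
\end{proof}

\begin{corollary}\label{cor:paths}
The following statements hold.
\begin{enumerate}
\item If $\KK\slides\MM$, then $\KK^+\slides\MM^+$.
\item If there is a path of length $m$ from $\KK$ to $\MM$, then there are
paths of length $m$ from $\MM$ to $\KK^{+m}$ and from $\MM^{-m}$ to $\KK$.
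\end{enumerate}
\end{corollary}

\begin{proof}
(1)
Proposition~\ref{prop:triangle}(2) gives $\MM\slides\KK^+$. Applying it to this
new slide gives $\KK^+\slides\MM^+$.

(2)
We construct the first path by induction on $m$, the case $m=0$ being trivial.
Let $\KK\slides\KK_1$ be the first slide of the given path. By induction, there
is a path of length $m-1$ from $\MM$ to $\KK_1^{+(m-1)}$. We have
$\KK_1\slides\KK^+$ by Proposition~\ref{prop:triangle}(2), and $m-1$
applications of (1) give $\KK_1^{+(m-1)}\slides\KK^{+m}$. Appending this slide
gives the first path. The second is obtained by duality.
\end{proof}

A quotient-closed subcategory cannot slide any further.

\begin{lemma}\label{lem:terminal}
Let $\CC$ be a finite quotient-closed subcategory.
\begin{enumerate}
\item If $\CC\slides\MM$, then $\MM=\CC$. In particular, $\CC^+=\CC$.
\item If there is a path of length $m$ from $\KK$ to $\CC$, then
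$\KK^{+m}=\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Condition (S1) gives $\MM\subseteq\CC$. For $C\in\CC$, take a left
$\MM$-approximation sequence $0\to C\to M'\to V\to0$. Then $V\in\CC$, so the
sequence lies in $\EE^\MM(\CC,\CC)=0$. Hence it splits, and $C\in\MM$.

(2)
Corollary~\ref{cor:paths}(2) gives a path from $\CC$ to $\KK^{+m}$, which is
constant by (1).
\end{proof}

\section{The basin of a quotient-closed subcategory}\label{sec:basin}

Throughout this section, fix $\CC\in\LQ^n(A)$ with $n\geq1$. Let $r$ be the
number of simple modules over $A/\ann\CC$, and put
\[
 d=n-r+1.
\]
By \eqref{eq:contains-injectives}, the subcategory $\CC=\CC^+$ contains
$\DDual(A/\ann\CC)$. Hence $1\leq r\leq n$, and so $1\leq d\leq n$.

\begin{definition}\label{def:basin}
The \emph{basin} $\BB(\CC)$ is the set of subcategories $\KK$ of size $n$ such
that $\KK^{+m}=\CC$ for some $m\geq0$.
\end{definition}

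\begin{lemma}\label{lem:basin-stable}
If $\KK\in\BB(\CC)$, then $\KK^+,\KK^-\in\BB(\CC)$ and $\ann\KK=\ann\CC$.
\end{lemma}

\begin{proof}
Choose $m$ with $\KK^{+m}=\CC$. By Proposition~\ref{prop:triangle}(1), there is
a path
\[
 \KK^-\slides\KK\slides\KK^+\slides\cdots\slides\KK^{+m}=\CC.
\]
Thus $\ann\KK=\ann\CC$ by \eqref{eq:path-invariants}, and
$(\KK^-)^{+(m+1)}=\CC$ by Lemma~\ref{lem:terminal}(2). We also have
$(\KK^+)^{+m}=\CC^+=\CC$. Proposition~\ref{prop:size}(2) now gives
$n=|\KK|\leq|\KK^\pm|\leq|\CC|=n$.
\end{proof}

\subsection{A uniform bound and the absence of cycles}

The basin may be infinite. Nevertheless, the number of forward shifts needed
to reach $\CC$ is bounded, because each shift adds an indecomposable module
which is never lost again.

\begin{proposition}\label{prop:bound}
One has $\KK^{+d}=\CC$ for every $\KK\in\BB(\CC)$.
\end{proposition}

\begin{proof}
Put $\KK_j=\KK^{+j}$ and $\QQ_j=\Gen\KK_j$ for $j\geq0$. Let $m$ be minimal
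with $\KK_m=\CC$. Then $\KK_j=\CC$ for all $j\geq m$, and
\[
 \QQ_0\supseteq\QQ_1\supseteq\cdots\supseteq\QQ_m=\CC.
\]
We must show that $m\leq d$, and we may assume that $m\geq1$. Consider the sets
\[
 H_j=\bigcap_{k\geq j}\ind\KK_k\ \subseteq\ \ind\CC.
\]
Fix $j<m$, and let $F_j$ be the family consisting of the function $\ell$ and
the functions $[X,-]$ with $X\in H_j$. We divide the proof into three steps.

\medskip
\noindent\textbf{Step 1: The family $F_j$ is linearly independent on $\QQ_j$.}
We have $\QQ_j\ne\CC$. Indeed, otherwise $\KK_j\subseteq\CC$, and since both
have size $n$, this contradicts the minimality of $m$. Choose $Y\in\QQ_j$ with
$Y\notin\CC$. Then $Y'=\tr_\CC(Y)$ is a proper submodule of $Y$, and
$Y'\in\CC\subseteq\QQ_j$. By \eqref{eq:trace}, we have $[X,Y']=[X,Y]$ for all
$X\in H_j$, whereas $\ell(Y')<\ell(Y)$. Hence $\ell$ has coefficient zero in
every linear relation on $\QQ_j$ among the members of $F_j$. The other
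coefficients then vanish by Lemma~\ref{lem:independence}(1).

\medskip
\noindent\textbf{Step 2: On $\QQ_j$, every $f\in F_j$ lies in the span of the
functions $[-,J]$ with $J\in H_{j+1}$.}
Let $k\geq j$. Since $H_j\subseteq\ind\KK_k$, Proposition~\ref{prop:size}(1)
gives an expansion
\begin{equation}\label{eq:expansion}
 f=\sum_Jc_{k,J}\,[-,J]\quad\text{on }\QQ_k,
 \qquad c_{k,J}=0\text{ unless }J\in\ind\KK_{k+1}.
\end{equation}
The expansions for $k$ and $k+1$ are both valid on $\QQ_{k+1}$, and this
subcategory contains $\KK_{k+1}$ and $\KK_{k+2}$.
Lemma~\ref{lem:independence}(2), applied to $\QQ_{k+1}$, therefore gives
$c_{k,J}=c_{k+1,J}$ for all $J$. Consequently, $c_{j,J}\ne0$ implies that
$J\in\ind\KK_{k+1}$ for every $k\geq j$, that is, $J\in H_{j+1}$. So
\eqref{eq:expansion} for $k=j$ is the required expansion.

\medskip
\noindent\textbf{Step 3: Counting.}
Steps 1 and 2 give $|H_j|+1\leq|H_{j+1}|$ for every $j<m$. By
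Lemma~\ref{lem:basin-stable} and \eqref{eq:contains-injectives}, the module
$\DDual(A/\ann\CC)$ belongs to $\KK_k$ for every $k\geq1$. Hence
$|H_1|\geq r$, and
\[
 n=|H_m|\geq|H_1|+(m-1)\geq r+m-1.
\]
This is the inequality $m\leq d$.
\end{proof}

\begin{proposition}\label{prop:no-cycles}
Let $\KK,\MM\in\BB(\CC)$. If there are paths from $\KK$ to $\MM$ and from $\MM$
to $\KK$, then $\KK=\MM$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:paths}(1), there are paths in both directions between
$\KK^{+j}$ and $\MM^{+j}$ for every $j\geq0$. Hence
$\Gen\KK^{+j}=\Gen\MM^{+j}$ by \eqref{eq:path-invariants}. All of these shifts
have size $n$ by Lemma~\ref{lem:basin-stable}. Thus
Proposition~\ref{prop:size}(3) shows that $\KK^{+(j+1)}=\MM^{+(j+1)}$ implies
$\KK^{+j}=\MM^{+j}$. Since $\KK^{+d}=\CC=\MM^{+d}$, descending induction on $j$
gives $\KK=\MM$.
\end{proof}

\subsection{Short resolutions and tilting modules}

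A subcategory fixed by the backward shift need not be submodule-closed: over
$A=k[x]/(x^2)$ with $k$ a field, the subcategory $\add A$ is a counterexample.
The following property excludes this behavior inside a basin.

\begin{definition}\label{def:short-resolutions}
A finite subcategory $\KK$ \emph{has short resolutions} if, for every
$X\in\Gen\KK$, there is an exact sequence $0\to K_1\to K_0\to X\to0$ in
$\EE_\KK(X,K_1)$ with $K_0,K_1\in\KK$.
\end{definition}

\begin{lemma}\label{lem:short-coresolutions}
Suppose that $\KK$ has short resolutions. Then, for every $X\in\Cogen\KK$,
there is an exact sequence $0\to X\to K^0\to K^1\to0$ in $\EE^\KK(K^1,X)$ with
$K^0,K^1\in\KK$.
\end{lemma}

\begin{proof}
Let $\eta\colon0\to X\to K^0\to V\to0$ be a left $\KK$-approximation sequence.
We show that $V\in\KK$. Since $V\in\Gen\KK$, there is a sequence
$\delta\colon0\to K_1\to K_0\to V\to0$ as in
Definition~\ref{def:short-resolutions}. The map $K^0\to V$ lifts to $K_0$, so
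$\delta=g\eta$ for some $g\colon X\to K_1$. As $\eta\in\EE^\KK(V,X)$, we obtain
$\delta=0$. Hence $V$ is a direct summand of $K_0$.
\end{proof}

We use the following standard results of tilting theory.

\begin{proposition}[{\cite{Bon81,Hap,Ric}; see also \cite[Chapter~VI]{ASS} and
\cite[Chapter~3]{CF}}]\label{prop:tilting-facts}
Let $\Gamma$ be an artin algebra, and let $T$ be a finitely generated left
$\Gamma$-module with $\pd T\leq1$ and $\Ext^1_\Gamma(T,T)=0$. Suppose that
$|\add T|$ is the number of simple $\Gamma$-modules. Then $T$ is a tilting
module, and the following statements hold.
\begin{enumerate}
\item A finitely generated module $V$ lies in $\Gen T$ if and only if
$\Ext^1_\Gamma(T,V)=0$.
\item If $V\in\Gen T$ and $\Ext^1_\Gamma(V,\Gen T)=0$, then $V\in\add T$.
\item The algebras $\Gamma$ and $\End_\Gamma(T)^{\op}$ are derived equivalent.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:tilting-step}
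Let $\KK=\add M$ and $\KK^+=\add N$. Suppose that $|\KK|=|\KK^+|$ and that
$\KK^+$ has short resolutions.
\begin{enumerate}
\item The left $\End_A(N)$-module $T=\Hom_A(M,N)$ is a tilting module, and the
opposite of its endomorphism algebra is $\End_A(M)$.
\item The subcategory $\KK$ has short resolutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\End_A(N)$ and $G=\Hom_A(-,N)$. Let $X\in\Gen\KK$. By
Proposition~\ref{prop:relative-comparison}(1) and
Lemma~\ref{lem:short-coresolutions}, there is a sequence
\[
 \eta\colon\quad0\longrightarrow X\longrightarrow J^0\longrightarrow J^1
 \longrightarrow0
\]
in $\EE^{\KK^+}(J^1,X)$ with $J^0,J^1\in\KK^+$. Thus
$0\to GJ^1\to GJ^0\to GX\to0$ is a projective resolution over $\Gamma$. For
$J\in\add N$ and $Y\in\mod A$, the functor $G$ induces an isomorphism
$\Hom_A(Y,J)\cong\Hom_\Gamma(GJ,GY)$. Computing with the resolution, we find
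that $G$ induces an isomorphism
\begin{equation}\label{eq:fully-faithful}
 \Hom_A(Y,X)\cong\Hom_\Gamma(GX,GY)\qquad(X\in\Gen\KK,\ Y\in\mod A),
\end{equation}
and that $\Ext^1_\Gamma(GX,GY)\cong
\Coker(\Hom_A(Y,J^0)\to\Hom_A(Y,J^1))$. By
Proposition~\ref{prop:relative-comparison}(2), the sequence $\eta$ belongs to
$\EE_\KK$, so this cokernel vanishes for $Y=M$. Therefore
\begin{equation}\label{eq:ext-vanishing}
 \pd GX\leq1,\qquad\Ext^1_\Gamma(GX,T)=0\qquad(X\in\Gen\KK).
\end{equation}

(1)
By \eqref{eq:fully-faithful}, we have $\End_\Gamma(T)^{\op}\cong\End_A(M)$.
Hence $|\add T|=|\KK|=|\KK^+|$, which is the number of simple
$\Gamma$-modules. Now apply \eqref{eq:ext-vanishing} with $X=M$ and
Proposition~\ref{prop:tilting-facts}.

(2)
Let $X\in\Gen\KK$. Choose a universal extension
\begin{equation}\label{eq:universal}
 0\longrightarrow GX\longrightarrow V\longrightarrow T'\longrightarrow0,
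\end{equation}
that is, one with $T'\in\add T$ for which the connecting map
$\Hom_\Gamma(T,T')\to\Ext^1_\Gamma(T,GX)$ is surjective. Then
$\Ext^1_\Gamma(T,V)=0$, so $V\in\Gen T$. By \eqref{eq:ext-vanishing}, we have
$\pd V\leq1$ and $\Ext^1_\Gamma(V,T)=0$. The functor $\Ext^1_\Gamma(V,-)$ is
therefore right exact and vanishes on $\Gen T$.
Proposition~\ref{prop:tilting-facts}(2) gives $V\in\add T$.

By \eqref{eq:fully-faithful}, the sequence \eqref{eq:universal} is isomorphic
to the image under $G$ of a complex $K_1\to K_0\to X$ with $K_0,K_1\in\KK$.
Applying $\Hom_\Gamma(-,GY)$ to it gives an exact sequence
\[
 0\to\Hom_A(Y,K_1)\to\Hom_A(Y,K_0)\to\Hom_A(Y,X)\to\Ext^1_\Gamma(T',GY)
\]
for every $Y\in\mod A$. For $Y=A$, it shows that $0\to K_1\to K_0\to X$ is
exact. For $Y=M$, the last term is zero, so $K_0\to X$ is a right
$\KK$-approximation. This approximation is surjective because $X\in\Gen\KK$.
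We have found the required sequence.
\end{proof}

\begin{corollary}\label{cor:basin-tilting}
Let $\KK\in\BB(\CC)$. Then $\KK$ has short resolutions, and the endomorphism
algebras of additive generators of $\KK$ and $\CC$ are derived equivalent.
\end{corollary}

\begin{proof}
Since $\Gen\CC=\CC$, the subcategory $\CC=\KK^{+d}$ has short resolutions. All
the $\KK^{+j}$ have size $n$. Apply Proposition~\ref{prop:tilting-step}
successively to $\KK^{+(d-1)},\ldots,\KK^+,\KK$, and use
Proposition~\ref{prop:tilting-facts}(3) at each step.
\end{proof}

\section{The bijection and equidistribution}\label{sec:bijection}

In this section we show that the backward shifts of a finite quotient-closed
subcategory end at a submodule-closed one, and deduce the theorems of the
introduction.

\subsection{Construction of the bijection}

\begin{theorem}\label{thm:main}
Let $A$ be an artin algebra, and let $\CC\in\LQ^n(A)$ with $n\geq1$. Let $r$ be
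the number of simple modules over $A/\ann\CC$, and put $d=n-r+1$ and
$\cS=\CC^{-d}$. Then $\cS\in\LS^n(A)$, and the following statements hold.
\begin{enumerate}
\item One has $\CC^{-m}=\cS$ and $\cS^{+m}=\CC$ for every $m\geq d$.
\item One has $\ann\CC=\ann\cS$.
\item The endomorphism algebras of additive generators of $\CC$ and $\cS$ are
derived equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basin-stable}, both $\cS$ and $\cS^-$ belong to $\BB(\CC)$.
In particular, $\cS$ has size $n$ and (2) holds.
Corollary~\ref{cor:basin-tilting} gives (3), and Proposition~\ref{prop:bound}
gives $\cS^{+m}=\CC$ for $m\geq d$. Two assertions remain.

\medskip
\noindent\textbf{Step 1: One has $\cS^-=\cS$.}
Proposition~\ref{prop:bound} gives $(\cS^-)^{+d}=\CC$, so there is a path of
length $d$ from $\cS^-$ to $\CC$. Corollary~\ref{cor:paths}(2) turns it into a
path from $\CC^{-d}=\cS$ to $\cS^-$. On the other hand, $\cS^-\slides\cS$ by
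Proposition~\ref{prop:triangle}(1). Proposition~\ref{prop:no-cycles} now gives
$\cS^-=\cS$. This completes the proof of (1).

\medskip
\noindent\textbf{Step 2: The subcategory $\cS$ is submodule-closed.}
Let $X\in\Cogen\cS$. By Corollary~\ref{cor:basin-tilting} and
Lemma~\ref{lem:short-coresolutions}, there is a sequence
$0\to X\to S^0\to S^1\to0$ in $\EE^{\cS}(S^1,X)$ with $S^0,S^1\in\cS$.
Proposition~\ref{prop:relative-comparison}(3), Step 1 and
\eqref{eq:relative-vanishing} give
\[
 \EE^{\cS}(S^1,X)=\EE_{\cS^-}(S^1,X)=\EE_{\cS}(S^1,X)=0.
\]
Hence the sequence splits, and $X\in\cS$.
\end{proof}

\begin{theorem}\label{thm:bijection}
For every artin algebra $A$ and every $n\geq0$, the maps
\[
 \LQ^n(A)\ \underset{\cS\mapsto\cS^{+n}}
 {\overset{\CC\mapsto\CC^{-n}}{\rightleftarrows}}\ \LS^n(A)
\]
are mutually inverse bijections.
\end{theorem}

\begin{proof}
For $n=0$, both sets consist of the zero subcategory. Let $n\geq1$ and
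$\CC\in\LQ^n(A)$. Since $d\leq n$, Theorem~\ref{thm:main} gives
$\CC^{-n}\in\LS^n(A)$ and $(\CC^{-n})^{+n}=\CC$. For $\cS\in\LS^n(A)$, apply
the same statement to $\DDual\cS\in\LQ^n(A^{\op})$. Since $\DDual$ exchanges
the two shifts, we obtain $\cS^{+n}\in\LQ^n(A)$ and $(\cS^{+n})^{-n}=\cS$.
\end{proof}

\begin{corollary}\label{cor:equidistribution}
If $A$ is a representation-finite artin algebra, then $\RQ(A;q)=\RS(A;q)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:bijection} identifies the coefficients of $q^n$ for every $n$.
\end{proof}

Because annihilators are preserved, the algebra need not even be artinian.

\begin{corollary}\label{cor:arbitrary-algebra}
Let $\Lambda$ be any algebra over a field, and let $n\geq0$. In the category of
finite-dimensional $\Lambda$-modules, there is an annihilator-preserving
bijection between the quotient-closed and the submodule-closed subcategories of
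size $n$.
\end{corollary}

\begin{proof}
The annihilator $I$ of a finite subcategory has finite codimension. For fixed
$I$, the subcategories in question are the members of $\LQ^n(\Lambda/I)$ and
$\LS^n(\Lambda/I)$ with zero annihilator. These correspond to each other by
Theorems~\ref{thm:bijection} and~\ref{thm:main}(2).
\end{proof}

\subsection{Comparison with earlier results and examples}

\begin{remark}\label{rem:torsionless}
By \eqref{eq:contains-injectives} and Lemma~\ref{lem:terminal}(1), a finite
quotient-closed subcategory with zero annihilator contains $\Gen(\DDual A)$.
Dually, a finite submodule-closed subcategory with zero annihilator contains
$\Cogen A$. Our bijection matches the members of least size in these two
families. Hence $\Gen(\DDual A)$ is finite if and only if $\Cogen A$ is finite,
and in that case they correspond to each other. The resulting equality of sizes
is also a consequence of Ringel's bijection \cite{Rin}.
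\end{remark}

In the examples, $k$ is a field. We use that $\KK^-=\add(A\oplus\tau^{-1}M)$
whenever $\KK=\add M$ contains $\DDual A$, since all rejects then vanish.

\begin{example}\label{ex:sharp}
Let $A=kQ/\rad^2kQ$, where
\[
 Q:\quad1\longrightarrow2\longrightarrow\cdots\longrightarrow r,
 \qquad r\geq2.
\]
The indecomposable modules are the simples $S_1,\ldots,S_r$ and $r-1$
projective-injective modules of length two. The module $S_r$ is projective,
$S_1$ is injective, and $\tau^{-1}S_i=S_{i-1}$ for $i\geq2$. Let $\KK_i$ be the
subcategory omitting only $S_i$. Then $\KK_r$ is quotient-closed, has zero
annihilator, and has size $n=2r-2$. For $i\geq2$, the subcategory $\KK_i$
contains $\DDual A$, is not submodule-closed, and satisfies
$\KK_i^-=\KK_{i-1}$. Thus exactly $r-1=n-r+1$ backward shifts are needed to
reach the submodule-closed subcategory $\KK_1$. The bound in
Theorem~\ref{thm:main}(1) is therefore sharp.
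\end{example}

\begin{example}\label{ex:a3}
Let $A$ be the path algebra of $1\leftarrow2\to3$, and label the nonsimple
indecomposable modules by their supports. The quotient-closed subcategory
$\CC=\add\{M_{123},M_{12},M_{23},S_2\}$ consists of the injective modules and
$M_{123}=\tau S_2$. Hence
\[
 \CC^-=\add\{S_1,S_3,M_{123},S_2\},
\]
which is submodule-closed. The bijection defined by reduced subwords in
\cite[Section~7]{Eno} gives the same subcategory. We have not compared the two
bijections for general representation-directed algebras.
\end{example}

The last example has infinite representation type.

\begin{example}\label{ex:kronecker}
Let $A$ be the Kronecker algebra. List the indecomposable preprojective modules
$P^1,P^2,\ldots$ and the indecomposable preinjective modules $I^1,I^2,\ldots$
by increasing dimension. The subcategory $\CC=\add\{I^1,I^2,I^3\}$ is
quotient-closed, and $\tau^{-1}I^3=I^1$. Thus
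\[
 \CC^-=\add\{P^1,P^2,I^1\},
\]
which is submodule-closed and corresponds to $\CC$. In particular, the
bijection is not the one induced by duality and the isomorphism
$A\cong A^{\op}$, which sends $\CC$ to $\add\{P^1,P^2,P^3\}$.
\end{example}

\end{document}
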